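\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tp}{tp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Generalized locally compact models via the word metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every definable approximate subgroup $X$ has a generalized definable locally compact model, a theorem of Hrushovski reproved by Krupi\'nski and Pillay. The proof needs the semigroup of ultrafilters on a group and elementary topology, and no model theory. All the estimates, as well as definability, come from extending the word metric to ultrafilters. The preimage of the error set lies in $X^{10}$, and the separating sets can be taken to be Boolean combinations of two-sided translates of powers of $X$.
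\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an \emph{approximate subgroup} in the sense of Tao \cite{Tao}: a subset of a group such that $e\in X=X^{-1}$ and finitely many left translates of $X$ cover $X^2$. Put $G:=\langle X\rangle$. One would like to recover $X$, up to commensurability, by pulling back a compact neighborhood of the identity along a homomorphism from $G$ to a locally compact group. Hrushovski \cite{Hru12} did this for pseudofinite $X$, and the classification of finite approximate subgroups \cite{BGT} builds on his result. Massicot and Wagner \cite{MW} treated the definably amenable case. In general no such homomorphism exists \cite[Section 4]{HKP}.

Hrushovski \cite[Theorem 4.2]{Hru20} then found that one always succeeds with a map $f\colon G\to H$ which is multiplicative only up to a compact, conjugation invariant error set $C$. His map has a definability property and satisfies $f^{-1}[C]\subseteq X^{12}$. His proof rests on local logic and definability patterns. Krupi\'nski and Pillay \cite{KP} call such maps \emph{generalized definable locally compact models} (Definition \ref{def:model}), and gave a shorter construction, the simplest earlier one known to us. Their main theorem \cite[Subsection 3.2]{KP} provides a model, with definability constant $l=2$, and a compact neighborhood $U$ of the identity such that
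\[
f^{-1}[U]\subseteq X^{14},\qquad f^{-1}[C]\subseteq X^{30},\qquad f^{-1}[UC]\subseteq X^{34}.
\]

We prove this with $l=2$ and the exponents $8$, $10$, $10$ (Theorem \ref{thm:main}). From \cite{KP} we keep the formula $g\mapsto ugu$ for the model, where $u$ is a minimal idempotent of a locally compact semigroup $S\supseteq G$. The two long parts of their argument are replaced.

The first is the analysis of the error set, which in \cite{KP} takes eight lemmas and a series of computations with coheirs. We let $S$ consist of ordinary ultrafilters and extend the word metric of $G$ to $S$. Two kinds of pairs are then visibly at distance at most $2$ (Lemma \ref{lem:E}). The closure of the set of these pairs is stable under multiplication on both sides. This one relation gives the error set, its compactness and normality, the exponents, and definability. The possibility of using ultrafilters is mentioned in \cite[Subsection 3.3]{KP}, where it is expected to be more technical and to lose definability.

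The second is the construction of the target group. In \cite{KP} it uses the circle operation, about a dozen facts adapted from \cite[Appendix A]{Rz}, an idempotent theorem for non-Hausdorff semigroups, and Ellis's joint continuity theorem \cite{Ell}. We use none of these. Our closed sets are the traces of closed invariant relations on $S$, and joint continuity comes from one application of compactness in $S\times S$ (Proposition \ref{prop:H}).

Section \ref{sec:prelim} fixes the notation. The whole proof is in Subsections \ref{sub:dyn} and \ref{sub:main}. In Subsection \ref{sub:around} we lower the exponents to $6$, $8$, $8$, and check that the proof also covers the particular map and error set of \cite{KP}.

Several ingredients are older. The $\tau$-topology goes back to Furstenberg \cite{Fur} and Ellis. For compact flows its description by invariant relations is known; see \cite{Aus,EE}, and \cite[Section 8]{BZ} for a recent treatment of this topology. The subgroup $\Gamma_0$ below, and the reason why it is closed under products, are classical \cite{Gla}. Lemma \ref{lem:group} is the usual Ellis--Numakura argument, which was carried over to locally compact semigroups of this kind in \cite{KP}. Viewing errors as transformations which move every point by a bounded amount is Hrushovski's idea \cite{Hru20}, and the formula for our pseudometric is that of the Kuratowski embedding.

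\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is an approximate subgroup, $X^0:=\{e\}$, and $G=\bigcup_nX^n$. The words ``compact'' and ``locally compact'' include the Hausdorff property, while ``quasi-compact'' does not.

\subsection{Definable sets}

We say that $X$ is \emph{definable} in a structure $M$ if every $X^n$, and the multiplication on every $X^n\times X^n$, is definable in $M$ with parameters.

Fix a Boolean algebra $\B$ of subsets of $G$ which contains every $X^n$ and is closed under left and right translations. The smallest choice is the algebra $\B_X$ generated by the sets $gX^nh$, where $g,h\in G$ and $n\geq0$. If $X$ is definable in $M$, another choice is the algebra $\B_M\supseteq\B_X$ generated by the definable subsets of the sets $X^n$. A member of $\B_M$ which lies in some $X^n$ is definable, and the proof needs nothing else about definability.

\subsection{Ultrafilters}

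The compact space $\beta G$ of ultrafilters on $G$ is a semigroup under the product
\[
A\in pq\iff\{g\in G: g^{-1}A\in q\}\in p.
\]
We identify elements of $G$ with principal ultrafilters, so that $gph=\{gAh:A\in p\}$ for $g,h\in G$. Put
\[
S_n:=\{p\in\beta G:X^n\in p\},\qquad S:=\bigcup_nS_n,\qquad |p|:=\min\{n:p\in S_n\}.
\]
On $G$, the function $|\cdot|$ is the word length. Since $S_nS_m\subseteq S_{n+m}$, the set $S$ is a semigroup, with identity $e$. It has the following properties.

\begin{itemize}
\item[(S1)] $G$ is dense in $S$. The maps $p\mapsto pq$ for $q\in S$, and $p\mapsto gp$ for $g\in G$, are continuous.
\item[(S2)] Each $S_n$ is compact and open, so $|\cdot|$ is continuous. Moreover, $\bigl||pq|-|p|\bigr|\leq|q|$ for all $p,q\in S$.
\item[(S3)] $S=GS_1$.
\end{itemize}

Property (S1) is standard for $\beta G$ \cite[Section 4.1]{HS}. The inequality in (S2) holds on $G$ and extends by continuity, first in $q$ and then in $p$. For (S3), finitely many sets $gX$ cover $X^n$, so an ultrafilter containing $X^n$ contains one of them.

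A bar over a subset of $S$ denotes its closure in $S$. A relation $R\subseteq S\times S$ is \emph{invariant} if $(p,q)\in R$ implies $(gp,gq)\in R$ for all $g\in G$. If $R$ is closed and invariant, then
\begin{equation}\label{eq:inv}
(p,q)\in R\ \Longrightarrow\ (sp,sq)\in R\quad\text{for all }s\in S,
\end{equation}
because the set of such $s$ is closed and contains $G$. Finally, we write $p\equiv q$ if $p\cap\B=q\cap\B$. This relation is invariant.

\section{Generalized definable locally compact models}

We use the definition from \cite[Definition 3.1]{KP}. A subset of a group is \emph{normal} if it is invariant under conjugation.

\begin{definition}\label{def:model}
Let $X$ be definable in $M$. A map $f$ from $G$ to a locally compact group $H$ is a \emph{generalized definable locally compact model} of $X$ with \emph{error set} $C\subseteq H$ if $C$ is compact, normal and symmetric, $f(h)^{-1}f(g)^{-1}f(gh)\in C$ for all $g,h\in G$, and:
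\begin{enumerate}
\item the preimage of each compact subset of $H$ lies in some $X^n$;
\item each $f[X^n]$ is relatively compact;
\item for some $l\in\mathbb N$, whenever $Y,Z\subseteq H$ are compact and $C^lY\cap C^lZ=\emptyset$, some definable set contains $f^{-1}[Y]$ and is disjoint from $f^{-1}[Z]$.
\end{enumerate}
\end{definition}

By normality, $C$ then contains the elements $f(gh)f(h)^{-1}f(g)^{-1}$ too.

\subsection{Topological dynamics of $S$}\label{sub:dyn}

For $p,q\in S$ and $n\geq 0$ put
\[
d(p,q):=\sup_{g\in G}\bigl||gp|-|gq|\bigr|,\qquad D_n:=\{(p,q)\in S\times S:d(p,q)\leq n\}.
\]

\begin{lemma}\label{lem:d}
\leavevmode
\begin{enumerate}
\item $d$ is a pseudometric, $d(p,pq)\leq|q|$, and $d(e,q)=|q|$.
\item Each $D_n$ is closed and invariant.
\item The relation $O:=\bigcup_{g\in G}(gS_1\times gS_1)$ is open and invariant, contains the diagonal, and is contained in $D_2$.
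\end{enumerate}
\end{lemma}

\begin{proof}
(1) Symmetry and the triangle inequality are clear, and $d(p,pq)\leq|q|$ by (S2). In particular $d(e,q)\leq|q|$, so $d$ is finite. Taking $g=e$ gives $d(e,q)\geq|q|$.

(2) Each function $p\mapsto|gp|$ is continuous, and left translations permute these functions.

(3) Clearly $O$ is open and invariant, and it contains the diagonal by (S3). By (1), every point of $gS_1$ is within distance $1$ of $g$.
\end{proof}

A \emph{left ideal} is a nonempty set $L\subseteq S$ with $SL\subseteq L$.

\begin{lemma}\label{lem:group}
$S$ has a minimal left ideal. Every minimal left ideal $L$ is closed and contains an idempotent, and for each idempotent $u\in L$ the set $uL$ is a group with identity $u$.
\end{lemma}

\begin{proof}
By (S2), $sp\in S_n$ implies $s\in S_{n+|p|}$. So the continuous map $s\mapsto sp$ is proper, and $Sp$ is closed. Thus every left ideal contains a closed one. Every left ideal also meets the compact set $S_1$, by (S3). Hence Zorn's lemma, applied to closed left ideals, yields a minimal left ideal. Any minimal left ideal $L$ is closed and satisfies $Lp=L$ for all $p\in L$.

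Fix $p\in L$. Then $\{q\in L:qp=p\}$ is a nonempty compact semigroup. Choose a minimal nonempty compact subsemigroup $K$ of it, and $u\in K$. By minimality $Ku=K$. So $\{q\in K:qu=u\}$ is nonempty, and by minimality it equals $K$. Thus $u^2=u$.

For any idempotent $u\in L$, the semigroup $uL$ has $u$ as a left identity. Given $\gamma\in uL$, choose $q\in L$ with $q\gamma=u$. Then $uq$ is a left inverse of $\gamma$. So $uL$ is a group.
\end{proof}

Fix any such $L$ and $u$, and put $\Gamma:=uL\subseteq L$.

\begin{definition}
For a closed invariant relation $R\subseteq S\times S$, let
\[
[R]:=\{\gamma\in\Gamma:(u,\gamma)\in R\}.
\]
Closed invariant relations are stable under finite unions and arbitrary intersections, so the sets $[R]$ are the closed sets of a topology on $\Gamma$, called the \emph{$\tau$-topology}. Put $B_n:=[D_n]$, the ball of radius $n$ about $u$ in $\Gamma$.
\end{definition}

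\begin{lemma}\label{lem:tau}
Let $R$ be a closed invariant relation.
\begin{enumerate}
\item For $\alpha,\beta\in\Gamma$, we have $(\alpha,\beta)\in R$ if and only if $\alpha^{-1}\beta\in[R]$. If $p,q\in L$ and $(p,q)\in R$, then $(up)^{-1}(uq)\in[R]$.
\item Inversion and translations are $\tau$-homeomorphisms of $\Gamma$.
\item If $K\subseteq\Gamma$ is $\tau$-closed and $p\in\overline K$, then $p\in L$ and $up\in K$.
\item Each $B_n$ is symmetric and $\tau$-quasi-compact, $B_nB_m\subseteq B_{n+m}$, and $B_2$ is a $\tau$-neighborhood of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{eq:inv} with $s=\alpha^{-1}$, with $s=\alpha$, and with $s=u$.

(2) By (1), $[R]^{-1}=[\{(q,p):(p,q)\in R\}]$. Also, $[R]\alpha^{-1}=[\{(p,q):(p,q\alpha)\in R\}]$ for $\alpha\in\Gamma$. Both relations are closed and invariant. So inversion and right translations are homeomorphisms, and hence so are left translations.

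(3) Write $K=[R']$. As $L$ and $R'$ are closed, $p\in L$ and $(u,p)\in R'$. Now use (1).

(4) Symmetry and $B_nB_m\subseteq B_{n+m}$ follow from (1), since $d$ is a pseudometric. By Lemma \ref{lem:d}(3), the complement of $[(S\times S)\setminus O]$ is a $\tau$-open subset of $B_2$ containing $u$. Finally, let $(K_i)$ be a family of $\tau$-closed subsets of $B_n$ with the finite intersection property. Since $B_n$ lies in the compact set $S_{n+|u|}$, there is $p\in\bigcap_i\overline{K_i}$. By (3), $up\in\bigcap_iK_i$.
\end{proof}

Let $\W$ be the family of $\tau$-closed $\tau$-neighborhoods of $u$, and put $\Gamma_0:=\bigcap\W$.

\begin{proposition}\label{prop:H}
$\Gamma_0$ is a normal subgroup of $\Gamma$, and $H:=\Gamma/\Gamma_0$ is a locally compact group in the quotient topology. Let $\pi\colon\Gamma\to H$ be the quotient map. Then $\pi^{-1}[U]\subseteq B_2$ for some compact neighborhood $U$ of the identity, and for each compact $Y\subseteq H$ the set $\pi^{-1}[Y]$ lies in some $B_n$.
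\end{proposition}

\begin{proof}
By Lemma \ref{lem:tau}(2), $\W$ is stable under inversion and conjugation, so $\Gamma_0$ is symmetric and normal. Let $W\in\W$, with $\tau$-interior $W^\circ$. For $w\in W^\circ$ we have $Ww^{-1}\in\W$, so $\Gamma_0w\subseteq W$. Since $\Gamma_0W^\circ$ is $\tau$-open, it follows that $\Gamma_0W^\circ\subseteq W^\circ$. Hence $\Gamma_0\subseteq W^\circ$ and $\Gamma_0\Gamma_0\subseteq W$. As $W$ was arbitrary, $\Gamma_0$ is a subgroup.

\begin{claim}
Every $\tau$-open set $\Omega\supseteq\Gamma_0$ contains $V^{-1}V$ for some $V\in\W$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $\Gamma\setminus\Omega=[R]$, and suppose that the claim fails. By Lemma \ref{lem:tau}(1), $R$ meets $V\times V$ for every $V\in\W$. So the sets $R\cap(\overline V\times\overline V)$, for $V\in\W$ with $V\subseteq B_2$, form a downward directed family of nonempty compact sets. Let $(p,q)$ belong to all of them. Then $up,uq\in\Gamma_0$ by Lemma \ref{lem:tau}(3), and $(up)^{-1}(uq)\in[R]$ by Lemma \ref{lem:tau}(1). This is impossible, because $\Gamma_0$ is a group disjoint from $[R]$.
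\end{proof}

Taking $\Omega=W^\circ$, we see that every $W\in\W$ contains some $V^{-1}V$. Thus $\W$ is a base of neighborhoods of $u$ for a group topology $\sigma\subseteq\tau$, in which the closure of $\{u\}$ is $\Gamma_0$. The claim also shows that a $\tau$-open union of cosets of $\Gamma_0$ is $\sigma$-open. So $\sigma$ and $\tau$ induce the same topology on $H$, and it is a Hausdorff group topology.

Choose $V\in\W$ with $V^{-1}V\subseteq B_2$. Being $\tau$-closed in $B_2$, the set $V$ is quasi-compact. So $U:=\pi[V]$ is a compact neighborhood of the identity, and $\pi^{-1}[U]=\Gamma_0V\subseteq V^{-1}V\subseteq B_2$. A compact set $Y$ is covered by finitely many translates of $U$. Hence $\pi^{-1}[Y]$ is covered by finitely many translates of $B_2$, and so it lies in some $B_n$.
\end{proof}

\subsection{The main theorem}\label{sub:main}

Let $E$ be the closure in $S\times S$ of the set of all pairs of the following two kinds:
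\begin{itemize}
\item[(a)] $(p,q)$, where $sp=sq$ for some $s\in S$;
\item[(b)] $(pr,qr)$, where $p\equiv q$ and $r\in S$.
\end{itemize}
With $H$, $\pi$ and $U$ as in Proposition \ref{prop:H}, define $F\colon G\to\Gamma$, $f\colon G\to H$ and $C\subseteq H$ by
\[
F(g):=ugu,\qquad f:=\pi\circ F,\qquad C:=\{\pi(\gamma):\gamma\in\Gamma,\ (u,\gamma)\in E\}.
\]

\begin{theorem}\label{thm:main}
For every approximate subgroup $X$ the following hold.
\begin{enumerate}
\item $C$ is compact, normal and symmetric, and contains $f(e)=e_H$.
\item $f(h)^{-1}f(g)^{-1}f(gh)\in C$ for all $g,h\in G$.
\item Each $f[X^n]$ is relatively compact, and the preimage under $f$ of each compact set lies in some $X^n$. Moreover,
\[
f^{-1}[U]\subseteq X^{8}\qquad\text{and}\qquad f^{-1}[C]\subseteq f^{-1}[UC]\subseteq X^{10}.
\]
\item If $Y,Z\subseteq H$ are compact and $C^2Y\cap C^2Z=\emptyset$, then there are $A\in\B$ and $n$ such that $f^{-1}[Y]\subseteq A\subseteq X^n\setminus f^{-1}[Z]$.
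\end{enumerate}
In particular, if $X$ is definable in $M$ and $\B$ is $\B_X$ or $\B_M$, then $f$ is a generalized definable locally compact model of $X$ with error set $C$ and $l=2$.
\end{theorem}

One lemma is needed.

\begin{lemma}\label{lem:E}
The relation $E$ is closed, invariant, reflexive and symmetric. If $(p,q)\in E$ and $t\in S$, then $(pt,qt)\in E$. Finally, $E\subseteq D_2$.
\end{lemma}

\begin{proof}
The diagonal consists of pairs of kind (a). Each kind is preserved by the continuous maps sending $(p,q)$ to $(q,p)$, to $(pt,qt)$, and to $(gp,gq)$ for $g\in G$; in the last case, replace $s$ by $sg^{-1}$ in (a). As $D_2$ is closed, it remains to show that it contains the pairs of both kinds.

(a) If $(p,q)\notin O$, then \eqref{eq:inv}, applied to the complement of $O$, gives $(sp,sq)\notin O$, and so $sp\neq sq$. Hence all pairs of kind (a) lie in $O\subseteq D_2$.

(b) By (S3), $r\in hS_1$ for some $h\in G$, so $d(ph,pr)\leq1$ and $d(qh,qr)\leq1$. The ultrafilters $p$ and $q$ agree on all the sets $g^{-1}X^nh^{-1}$, so $|gph|=|gqh|$ for all $g\in G$. Thus $d(ph,qh)=0$, and $d(pr,qr)\leq2$.
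\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $C$ is the image of $[E]$ under $\pi$. Since $u\cdot ugu=u\cdot gu$, we have
\begin{equation}\label{eq:F}
(F(g),gu)\in E\quad\text{for all }g\in G.
\end{equation}

(1) \emph{The error set.} By Lemma \ref{lem:E}, $[E]$ is a symmetric $\tau$-closed subset of $B_2$ containing $u=F(e)$. So $C$ is symmetric and compact. If $\gamma\in[E]$ and $\alpha\in\Gamma$, then $(\alpha,\gamma\alpha)=(u\alpha,\gamma\alpha)\in E$, that is, $\alpha^{-1}\gamma\alpha\in[E]$. So $C$ is normal.

\smallskip
(2) \emph{Multiplicativity.} Multiply the pair $(F(h),hu)\in E$ on the left by $ug$. By \eqref{eq:inv}, we get $(F(g)F(h),F(gh))\in E$. By Lemma \ref{lem:tau}(1), this means that $F(h)^{-1}F(g)^{-1}F(gh)\in[E]$.

\smallskip
(3) \emph{The bounds.} The pair $(e,u)$ is of kind (a), so $|u|=d(e,u)\leq2$. By \eqref{eq:F}, $d(g,F(g))\leq d(g,gu)+2\leq4$. Since $d(e,g)=|g|$, we obtain
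\begin{equation}\label{eq:six}
\bigl|d(u,F(g))-|g|\bigr|\leq6.
\end{equation}
Thus $f[X^n]$ lies in the compact set $\pi[B_{n+6}]$, and $F^{-1}[B_n]\subseteq X^{n+6}$. The assertions about preimages now follow from Proposition \ref{prop:H} and the inclusion $\pi^{-1}[UC]=\pi^{-1}[U]\cdot[E]\subseteq B_4$.

\smallskip
(4) \emph{Separation.} By (3), the sets $\overline{f^{-1}[Y]}$ and $\overline{f^{-1}[Z]}$ are compact. So are their images in the Stone space of $\B$ under the continuous map $p\mapsto p\cap\B$. If these images are disjoint, then a clopen set separates them. It corresponds to a member of $\B$, and intersecting that member with some $X^n\supseteq f^{-1}[Y]$ gives $A$.

Suppose instead that $p\equiv q$ for some $p\in\overline{f^{-1}[Y]}$ and $q\in\overline{f^{-1}[Z]}$. Take a net $(g_i)$ in $f^{-1}[Y]$ converging to $p$. The points $F(g_i)$ belong to $\pi^{-1}[Y]$, which lies in some $B_n$ and hence in the compact set $S_{n+2}$. Passing to a subnet, we may assume that they converge in $S$ to some $y\in\overline{\pi^{-1}[Y]}$. As $g_iu\to pu$, \eqref{eq:F} gives $(y,pu)\in E$. Similarly, $(qu,z)\in E$ for some $z\in\overline{\pi^{-1}[Z]}$. The pair $(pu,qu)$ is of kind (b). Therefore
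\[
y,\quad pu,\quad qu,\quad z
\]
are points of $L$, each $E$-related to the next. By Lemma \ref{lem:tau}(1), $(uy)^{-1}(uz)\in[E]^3$. The sets $\pi^{-1}[Y]$ and $\pi^{-1}[Z]$ are $\tau$-closed, so $\pi(uy)\in Y$ and $\pi(uz)\in Z$ by Lemma \ref{lem:tau}(3). Hence $YC^3$ meets $Z$. By (1), $C^2Y$ then meets $C^2Z$, contrary to the assumption.
\end{proof}

\subsection{Around the main theorem}\label{sub:around}

The proof of existence is complete, and what follows is not needed for it.

\medskip
\noindent\textbf{Smaller exponents.}
Choose $a\in G$ with $a^{-1}u\in S_1$. Then $d(a,u)\leq1$ and $d(ag,aga^{-1}u)\leq1$, so $d(ag,F(aga^{-1}))\leq3$ by \eqref{eq:F}. Since $d(a,ag)=|g|$, the map $g\mapsto F(aga^{-1})$ satisfies \eqref{eq:six} with $4$ in place of $6$. Conjugation by $a$ is an automorphism of $G$ which preserves $\B$. So Theorem \ref{thm:main} holds for $g\mapsto f(aga^{-1})$, with the same $C$ and $U$, and with $X^6$ and $X^8$ in place of $X^8$ and $X^{10}$.

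\medskip
\noindent\textbf{Parameters.}
For $\B=\B_X$ the construction does not mention $M$, so one model serves all structures in which $X$ is definable. If the sets $X^n$ and the restricted multiplications are definable without parameters, then the separating sets are definable over $X$.

\medskip
\noindent\textbf{The map and the error set of Krupi\'nski and Pillay.}
The main theorem of \cite{KP} is stated for a specific map and a specific error set, both defined model-theoretically. We now obtain that statement as well.

Let $X$ be definable in $M$, let $N\succ M$ be $|M|^+$-saturated, and work in a monster model extending $N$. Write $X^*$ for the interpretation of $X$ there, and $G^*:=\langle X^*\rangle$. From now on, let $S$ be the space $S_{G,M}(N)$ of complete types over $N$ which are finitely satisfiable in $M$ and concentrated on some $X^n$. Equivalently, its points are the ultrafilters of externally definable subsets of $G$ which contain some $X^n$. The product is Newelski's \cite[Section 4]{New}: $pq=\tp(ab/N)$, where $a\models p$, $b\models q$, and $\tp(a/N,b)$ is finitely satisfiable in $M$. It is well defined and associative because such extensions of $p$ are unique, by saturation. It is continuous in $p$, because $\theta(x)\in pq$ exactly when $p$ contains the externally definable set of those $g$ for which $\theta(gb)$ holds.

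Thus (S1)--(S3) hold. Apart from these, our proof used only that points of $S$ restrict to ultrafilters on $\B$, continuously and compatibly with translations. So Theorem \ref{thm:main} holds for this $S$, for $\B=\B_M$, and for every choice of $L$ and $u$. Here $p\equiv q$ means $p|_M=q|_M$.

In \cite{KP}, the $\tau$-closure of $Q\subseteq\Gamma$ is by definition $[R_Q]$, where $R_Q$ is the closure of $\{(g,gq):g\in G,\ q\in Q\}$. By \eqref{eq:inv}, $Q\subseteq[R_Q]$. If $Q\subseteq[R]$, then by continuity $(su,t)\in R$ for all $(s,t)\in R_Q$, and so $[R_Q]\subseteq[R]$. Hence the two $\tau$-topologies agree, and $H$ and $f$ are exactly the group and the map of \cite{KP}.

To describe their error set, write $x\equiv_My$ for $\tp(x/M)=\tp(y/M)$, and put
\[
P:=\{xy^{-1}:x,y\in G^*,\ x\equiv_My\}=\{x^{-1}y:x,y\in G^*,\ x\equiv_My\}.
\]
This set is invariant under conjugation by $G$. Elements with the same type over $M$ lie in a common set $gX^*$ with $g\in G$, so in the second description one may take $x,y\in X^*$. Hence $P\subseteq(X^*)^2$, and each $P^n$ is type-definable over $M$. The error set $C'$ of \cite{KP} is the smallest closed, normal, symmetric subset of $H$ containing $\pi(\gamma)$ for all $\gamma\in\Gamma$ realized in $P^7$.

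\begin{corollary}
The map $f$ is a generalized definable locally compact model of $X$ with error set $C'$ and $l=2$. Moreover, $f^{-1}[U]\subseteq X^8$ and $f^{-1}[C']\subseteq f^{-1}[UC']\subseteq X^{24}$.
\end{corollary}

\begin{proof}
It suffices to show that $C\subseteq C'\subseteq\pi[B_{16}]$. Indeed, $C'$ is then compact, parts (2) and (4) of Theorem \ref{thm:main} persist when $C$ is enlarged, and \eqref{eq:six} applies to $\pi^{-1}[UC']\subseteq B_{18}$.

Let $\gamma\in\Gamma$ be realized in $P^7$, and let $\alpha\in\Gamma$. Choose $h\in G$ with $\alpha\in hS_1$. The type $h^{-1}\gamma h$ is also realized in $P^7$, so $d(h,\gamma h)=|h^{-1}\gamma h|\leq14$. Hence $d(\alpha,\gamma\alpha)\leq16$, that is, $\alpha^{-1}\gamma\alpha\in B_{16}$. As $\pi[B_{16}]$ is compact and symmetric, it contains $C'$.

Next, consider the pairs $(p,q)$ such that $a^{-1}b\in P^3$ for some $a\models p|_M$ and $b\models q|_M$. They form a closed relation, since $P^3$ is type-definable over $M$. We check that it contains the pairs of both kinds, and hence contains $E$.

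(a) Let $sp=sq$. Take $a\models p$, $b\models q$ and $c\models s$ with $\tp(c/N,a,b)$ finitely satisfiable in $M$. Then $a^{-1}b=(ca)^{-1}(cb)\in P$. In particular, taking $p=e$ and $q=s=u$, we see that $u$ is realized in $P$.

(b) Let $p\equiv q$. Take $a\models p$, $b\models q$ and $c\models r$ with $ac\models pr$ and $bc\models qr$. Choose $c'\equiv_Mc$ with $\tp(c'/M,a,b)$ finitely satisfiable in $M$. Since $a\equiv_Mb$, finite satisfiability gives $ac'\equiv_Mbc'$. Therefore
\[
(ac)^{-1}(bc)=(c^{-1}c')\cdot(ac')^{-1}(bc')\cdot(c'^{-1}c)\in P^3.
\]

It follows that every $\gamma\in[E]$ is realized in $P\cdot P^3\subseteq P^7$, so $C\subseteq C'$.
\end{proof}

\end{document}
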